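\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust,sort]{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Nge}[1]{N_{\ge#1}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\yvec}{\boldsymbol{y}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}

\begin{document}

\title{A short proof of the quadratic bound\\ for regular induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Erd\H{o}s, Fajtlowicz and Staton asked how many vertices are needed to
force a regular induced subgraph of order at least~$k$.
Dyson and McKay recently showed that the answer is at least
$((2e)^{-1}-o(1))k^2$.
We give a short elementary proof of this bound, using a different random
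graph. It needs neither the enumeration of regular graphs nor the
estimation of a high-dimensional integral.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs.
For a positive integer $k$, write $\Nge k$ for the least $n\ge1$ such that
each graph of order $n$ has a regular induced subgraph on $k$ or more
vertices. Cliques and independent sets are regular, so $\Nge k$ exists by
Ramsey's theorem. Since deleting vertices creates no new induced subgraphs,
a single graph of order $n$ without such a subgraph shows that $\Nge k>n$.

The problem of estimating $\Nge k$ is due to Erd\H{o}s, Fajtlowicz and
Staton~\cite{E95}. Bollob\'as (see~\cite{CG}) obtained
$\Nge k\ge k^{2-o(1)}$, and Alon, Krivelevich and Sudakov~\cite{AKS}
obtained $\Nge k=\Omega(k^2/(\log k)^{3/2})$.
The best bound known is the following.

\begin{thm}[Dyson and McKay~\cite{DM}]\label{t:main}
  We have $\Nge k\ge((2e)^{-1}-o(1))k^2$ as $k\to\infty$.
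\end{thm}

The proof in~\cite{DM} uses a random graph with logistic vertex weights.
It combines the asymptotic number of regular graphs~\cite{LW,MW,MW2} with a
Laplace estimate for a $k$-dimensional integral. This calls for
concentration of log-concave measures and for a division of the degrees into
three ranges. A simpler argument in the same paper, which still relies on the
enumeration, gives the constant $\frac{9}{163}$.
Levy~\cite{L} has a computation indicating that the model of that simpler
argument should also yield $(2e)^{-1}$, but leaves two analytic steps open.
We know of no other complete proof of Theorem~\ref{t:main}.

Here we prove Theorem~\ref{t:main} without counting regular graphs and without
distinguishing between degrees. The deepest tools are Stirling's formula and
Hoeffding's inequality. The main idea is to give every vertex a second weight,
which affects only its edges to earlier vertices.

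Several ingredients are borrowed.
Exposing the graph vertex by vertex, and treating widely spread weights
separately by a tail bound, both come from~\cite[Section~3.1]{AKS}.
Using the average of two uniform weights as an edge probability, and the
concluding union bound, come from~\cite{DM}.
The fact that a binomial variable with a uniformly random success probability
is itself uniform goes back to Bayes~\cite{Bayes}, and was applied to vertex
degrees by Frieze, Gould, Karo\'nski and Pfender~\cite{FGKP}.

Section~\ref{s:first} introduces the model and proves a lemma which by itself
gives the constant $e^{-2}$.
Section~\ref{s:main} gains the remaining factor $e/2$.

\section{A first quadratic bound}\label{s:first}

The following bound is not needed for Theorem~\ref{t:main}, but it shows what
the second weights achieve on their own.

\begin{thm}\label{t:first}
  For every $k\ge1$, $\Nge k>e^{-2}k^2$.
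\end{thm}

\subsection*{The random graph}

Fix $\delta\in(0,1]$ and put $\alpha=\frac12(1-\delta)$.
Let the $2n$ components of $\xvec=(x_1,\ldots,x_n)$ and
$\yvec=(y_1,\ldots,y_n)$ be independent and uniform on $[0,1]$.
\emph{Mark} each pair from $\{1,\ldots,n\}$ with probability~$\delta$,
independently of the other pairs and of the weights.
Given the weights and the marks, form a graph $G$ on $\{1,\ldots,n\}$ with
independent edges: a pair $i<j$ is an edge with probability $y_j$ if it is
marked, and with probability $\frac12(x_i+x_j)$ if it is not.
(The case $\delta=1$ belongs to a class of growing random graphs studied by
Janson and Severini~\cite{JS}.)
Given only $\xvec$ and $\yvec$, the edges are therefore independent with
probabilities
\begin{equation}\label{pij}
   p_{ij}=\alpha(x_i+x_j)+\delta y_{\max\{i,j\}}.
\end{equation}

Write $G[k]$ for the restriction of $G$ to $\{1,\ldots,k\}$.
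Its distribution does not depend on~$n$, and every set of $k$ vertices,
relabelled in increasing order, induces a graph with this same distribution.
Hence
\begin{equation}\label{union}
   \Pr(\text{some $k$ vertices of $G$ induce a regular graph})
   \le\binom nk\Pr(\text{$G[k]$ is regular}).
\end{equation}

\begin{lemma}\label{l:expose}
  For every $\xvec$,
  \[
     \Pr(\text{$G[k]$ is regular}\mid\xvec)\le\frac{1}{\delta^{k-1}(k-1)!}.
  \]
\end{lemma}
\begin{proof}
  Condition on $\xvec$ throughout, and let $A_j$ be the set of neighbours of
  $j$ in $\{1,\ldots,j-1\}$.
  The sets $A_1,\ldots,A_k$ are independent, since they involve different
  pairs and different components of~$\yvec$.

  We first show that $\abs{A_j}$ takes each value with probability at most
  $1/(\delta j)$.
  Among the pairs $ij$ with $i<j$, reveal which are marked and which of the
  unmarked ones are edges. This gives no information about~$y_j$.
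  If $L$ of the pairs are marked and $0\le b\le L$, then exactly $b$ of the
  marked pairs are edges with probability
  \[
     \int_0^1\binom Lb y^b(1-y)^{L-b}\,dy=\frac1{L+1}.
  \]
  As $L$ is binomial with parameters $j-1$ and $\delta$, for every integer $a$
  we have
  \[
     \Pr(\abs{A_j}=a)\le\E\frac1{L+1}=\int_0^1\E s^L\,ds
     =\int_0^1(1-\delta+\delta s)^{j-1}\,ds\le\frac1{\delta j}.
  \]

  Now expose $A_k,A_{k-1},\ldots,A_1$ in this order.
  In $G[k]$, vertex $k$ has degree $\abs{A_k}$.
  When we reach a vertex $j<k$, its neighbours among $j+1,\ldots,k$ are known,
  so at most one value of $\abs{A_j}$ gives it the same degree as vertex~$k$.
  Thus $G[k]$ is regular with probability at most
  $\prod_{j=1}^{k-1}(\delta j)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
  Take $\delta=1$ and $n=\lfloor e^{-2}k^2\rfloor$; we may assume $n\ge1$.
  By~\eqref{union}, Lemma~\ref{l:expose} and the inequality
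  $\ell!\ge\sqrt{2\pi\ell}\,(\ell/e)^\ell$, a regular induced subgraph of a
  given order $\ell\ge k$ exists with probability at most
  \[
     \frac{\ell\,n^\ell}{(\ell!)^2}
     \le\frac1{2\pi}\Bigl(\frac k\ell\Bigr)^{2\ell}
     \le\frac1{2\pi}e^{-2(\ell-k)}.
  \]
  The sum of these bounds over $\ell\ge k$ is less than~$1$, so
  $\Nge k\ge n+1$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We keep the same model, but now think of $\delta$ as small.
Lemma~\ref{l:expose} then loses a factor of about $\delta^{-k}$.
In return, regularity forces the weights $x_i$ to be close together, and this
more than repays the loss.
We will use the following case of Hoeffding's inequality.

\begin{lemma}[{\cite[Theorem~2]{H}}]\label{l:hoeffding}
  Let $Z=\sum_s w_s\xi_s$ be a finite sum, where the $\xi_s$ are independent
  random variables with values in $\{0,1\}$ and the $w_s$ are real constants,
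  not all zero. Then, for all $\tau>0$,
  \[
     \Pr(Z\le\E Z-\tau)\le\exp\Bigl(-2\tau^2\Big/\sum\nolimits_s w_s^2\Bigr).
  \]
\end{lemma}

Fix $\delta\in(0,1)$. Asymptotic notation refers to $k\to\infty$, and all
error terms depend only on $k$ and~$\delta$.
Let $m=\lfloor\sqrt k\rfloor$, which we assume is at least~$3$.
Divide the first $m^2$ vertices into the blocks
$B_t=\{(t-1)m+1,\ldots,tm\}$ for $1\le t\le m$, and define
\[
   R_t=\max_{i\in B_t}x_i-\min_{i\in B_t}x_i,\qquad
   R=(R_1\cdots R_m)^{1/m},\qquad
   \rho=\frac{\delta+\delta^2}{e\alpha}.
\]
To motivate the choice of $\rho$, note that $\xvec$ separates the expected
degrees of two vertices of $B_t$ by about $\alpha kR_t$, while $\yvec$ can
compensate by at most $\delta tm$. So we expect regularity to require that
$R_t$ be at most about $\delta t/(\alpha m)$, and the geometric mean of these
numbers tends to $\delta/(e\alpha)$.

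\begin{lemma}\label{l:close}
  We have $\Pr(R\le\rho)\le e^{o(k)}\rho^k$.
\end{lemma}
\begin{proof}
  The $R_t$ are independent. Each is the range of $m$ independent uniform
  variables, so it has density $m(m-1)r^{m-2}(1-r)$ on $[0,1]$.
  Hence $\E R_t^{2-m}=\binom m2\le k$.
  Markov's inequality applied to $R^{m(2-m)}=\prod_t R_t^{2-m}$ gives
  \[
     \Pr(R\le\rho)\le k^m\rho^{m(m-2)}.
  \]
  This suffices, since $k^m=e^{o(k)}$ and $m(m-2)=k-O(\sqrt k)$.
\end{proof}

\begin{lemma}\label{l:spread}
  Uniformly over all $\xvec,\yvec$ for which $R>\rho$,
  \[
     \Pr(\text{$G[k]$ is regular}\mid\xvec,\yvec)\le e^{-\Omega(k^{5/4})}.
  \]
\end{lemma}
\begin{proof}
  Condition on $\xvec$ and $\yvec$ throughout, and let $d(i)$ be the degree of
  $i$ in~$G[k]$.
  For each $t$, choose $i_t,j_t\in B_t$ with $x_{i_t}-x_{j_t}=R_t>0$.
  Put $u=\lceil k^{1/4}\rceil$ and
  \[
     Z=\sum_{t=1}^m\frac{d(i_t)-d(j_t)}{t+u}.
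  \]
  If $G[k]$ is regular then $Z=0$. We show that $Z$ is concentrated about a
  large mean.

  The difference $\E(d(i_t)-d(j_t))$ is the sum of $p_{i_th}-p_{j_th}$ over
  the $k-2$ other vertices $h$ of~$G[k]$.
  By~\eqref{pij}, this summand equals $\alpha R_t$ if $h>tm$, and is at least
  $\alpha R_t-\delta$ otherwise. Therefore
  \begin{equation}\label{gap}
     \E\bigl(d(i_t)-d(j_t)\bigr)\ge\alpha(k-2)R_t-\delta tm.
  \end{equation}
  Since $\prod_{t=1}^m(t+u)=m!\binom{m+u}{u}\le m!\,(m+u)^u=e^{o(m)}(m/e)^m$,
  the inequality of arithmetic and geometric means gives
  \[
     \sum_{t=1}^m\frac{R_t}{t+u}
     \ge mR\,\prod_{t=1}^m(t+u)^{-1/m}\ge(e-o(1))\rho.
  \]
  Also $\sum_{t=1}^m tm/(t+u)\le m^2\le k$, so~\eqref{gap} implies that
  \[
     \E Z\ge(e\alpha\rho-\delta-o(1))k=(\delta^2-o(1))k.
  \]

  Next write $Z=\sum_{i=1}^k c_i\,d(i)$, where $c_{i_t}=-c_{j_t}=1/(t+u)$ and
  all other $c_i$ are zero. Then $Z$ is a linear combination of the independent
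  edge indicators of $G[k]$, in which the pair $ij$ has coefficient $c_i+c_j$.
  Moreover,
  \[
     \sum_{1\le i<j\le k}(c_i+c_j)^2\le2k\sum_{i=1}^k c_i^2
     =4k\sum_{t=1}^m\frac1{(t+u)^2}\le\frac{4k}{u}\le4k^{3/4}.
  \]
  For large $k$ we may apply Lemma~\ref{l:hoeffding} with $\tau=\E Z$, and
  obtain $\Pr(Z\le0)\le\exp\bigl(-(\frac12\delta^4-o(1))k^{5/4}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  The value of $R$ is determined by~$\xvec$.
  Using Lemmas~\ref{l:expose} and~\ref{l:close} when $R\le\rho$, and
  Lemma~\ref{l:spread} when $R>\rho$, we find by Stirling's formula that
  \begin{equation}\label{final}
     \Pr(\text{$G[k]$ is regular})
     \le\frac{e^{o(k)}\rho^k}{\delta^{k-1}(k-1)!}+e^{-\Omega(k^{5/4})}
     =\biggl(\frac{C_\delta+o(1)}{k}\biggr)^k,
  \end{equation}
  where $C_\delta=e\rho/\delta=2(1+\delta)/(1-\delta)$.

  Let $0<c<(2e)^{-1}$. Since $C_\delta\to2$ as $\delta\to0$, we can fix
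  $\delta$ and $\gamma$ with $ecC_\delta<\gamma<1$.
  Let $k_0$ be large and put $n=\lfloor ck_0^2\rfloor$.
  For $k_0\le k\le n$ we have $\binom nk\le(en/k)^k\le(eck)^k$, so
  by~\eqref{final} the right side of~\eqref{union} is at most~$\gamma^k$.
  As $\sum_{k\ge k_0}\gamma^k<1$ for large $k_0$, some graph of order $n$ has
  no regular induced subgraph on $k_0$ or more vertices.
  Thus $\Nge{k_0}>ck_0^2$ for all sufficiently large $k_0$.
  This holds for every $c<(2e)^{-1}$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
N. Alon, M. Krivelevich and B. Sudakov,
Large nearly regular induced subgraphs,
\textit{SIAM J. Discrete Math.} \textbf{22} (2008) 1325--1337.

\bibitem{Bayes}
T. Bayes,
An essay towards solving a problem in the doctrine of chances,
\textit{Philos. Trans. Roy. Soc. London} \textbf{53} (1763) 370--418.

\bibitem{CG}
F. Chung and R. Graham,
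\textit{Erd\H{o}s on Graphs: His Legacy of Unsolved Problems},
A~K~Peters, 1998.

\bibitem{DM}
P.\,W. Dyson and B.\,D. McKay,
Ramsey numbers for regular induced subgraphs,
arXiv:2604.08215 (2026).

\bibitem{E95}
P. Erd\H{o}s,
Some of my favourite problems in number theory, combinatorics, and geometry,
\textit{Resenhas} \textbf{2} (1995) 165--186.

\bibitem{FGKP}
A. Frieze, R.\,J. Gould, M. Karo\'nski and F. Pfender,
On graph irregularity strength,
\textit{J. Graph Theory} \textbf{41} (2002) 120--137.

\bibitem{H}
W. Hoeffding,
Probability inequalities for sums of bounded random variables,
\textit{J. Amer. Statist. Assoc.} \textbf{58} (1963) 13--30.

\bibitem{JS}
S. Janson and S. Severini,
An example of graph limits of growing sequences of random graphs,
\textit{J. Comb.} \textbf{4} (2013) 67--80.

\bibitem{L}
A.\,E. Levy,
The lower-bound problem for regular induced subgraphs of type-based random
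graphs, arXiv:2608.08169 (2026), version dated 14 August.

\bibitem{LW}
A. Liebenau and N. Wormald,
Asymptotic enumeration of graphs by degree sequence, and the degree sequence
of a random graph,
\textit{J. Eur. Math. Soc.} \textbf{26} (2024) 1--40.

\bibitem{MW}
B.\,D. McKay and N.\,C. Wormald,
Asymptotic enumeration by degree sequence of graphs of high degree,
\textit{European J. Combin.} \textbf{11} (1990) 565--580.

\bibitem{MW2}
B.\,D. McKay and N.\,C. Wormald,
Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$,
\textit{Combinatorica} \textbf{11} (1991) 369--382.

\end{thebibliography}

\end{document}
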